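\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the graph approximation to the Neumann spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lu's theorem that the Neumann eigenvalues and eigenfunctions of a compact Riemannian manifold with boundary are approximated by those of a graph Laplacian on any fine net. The only geometric input is that small balls in the double of the manifold are bi-Lipschitz close to Euclidean balls. The resulting error estimate is sharper than the original one and depends on fewer parameters.
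\end{abstract}

\maketitle

\section{Introduction}

Many algorithms in manifold learning replace an unknown manifold by a proximity graph on a finite sample, and read its geometry from the low eigenvectors of the graph Laplacian. They are justified by theorems which compare the spectrum of this matrix with that of the Laplace-Beltrami operator.

For random samples, such theorems can be found in \cite{BN,TGHS} for closed manifolds, in \cite{SW,PH} for manifolds with boundary, and in \cite{In} for non-collapsed Ricci limit spaces.

For an arbitrary net on a closed manifold, an explicit error estimate is due to D.~Burago, S.~Ivanov and Y.~Kurylev \cite{BIK}; see \cite{BM} for a version with Ricci curvature bounds. J.~Lu \cite[Theorem 1]{Lu} extended it to the Neumann problem by adding edges which correspond to paths reflected at the boundary. His proof relies on uniqueness properties of reflected geodesics, a bound for the measure of the grazing directions, a Jacobian estimate for a reflected exponential map, and pointwise gradient bounds for eigenfunctions. Recently S.~Audet-Beaumont \cite{AB} obtained the same rate for a different graph, built on a separated net in a domain, using corrected weights near the boundary and $H^2$ estimates. The Dirichlet problem with a cylindrical boundary is treated in \cite{Bh}. These works all adapt the estimates of \cite{BIK}, which are based on the exponential map and the geodesic flow.

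In this paper we prove Lu's theorem without reflected geodesics, the geodesic flow or elliptic regularity. The closed case is not assumed, and it receives a new proof along the way. The further results of \cite{Lu}, on spaces glued from several manifolds, concern another operator and are not considered here.

\begin{definition}\label{class}
Let $\mathcal{M}_n(K_1,i_0)$ be the class of compact $n$-dimensional Riemannian manifolds $(M,g)$ with smooth, possibly empty, boundary such that:\\
(1) the sectional curvatures of $M$ and the second fundamental form of $\partial M$ are at most $K_1$ in norm;\\
(2) the injectivity radius is at least $i_0$. This means that $\exp_x$ is an embedding of the open ball of radius $\min\{i_0,d(x,\partial M)\}$ for each interior point $x$, that boundary normal coordinates exist on $\partial M\times[0,i_0)$, and that $\partial M$ has injectivity radius at least $i_0$.
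\end{definition}

We recall the graph $\Gamma=\Gamma(X,\mu,\rho)$ of \cite{Lu}. Let $X=\{x_i\}_{i=1}^N$ be a set of interior points, and let $M$ be partitioned into measurable \emph{cells} $V_i\subset B_\eps(x_i)$ of volumes $\mu_i>0$. Here $B_s(x)$ is the open ball for the Riemannian distance $d$. We always identify a function $u$ on $X$ with the step function $\sum_i u(x_i)1_{V_i}$, which is called $P^*u$ in \cite{Lu}. Thus $L^2(X)=L^2(X,\mu)$ is a subspace of $L^2(M)$. Put
$$
\widetilde d(x,y)=\inf_{z\in\partial M}\big(d(x,z)+d(z,y)\big),\qquad m_s=\frac{\nu_n s^{n+2}}{n+2},
$$
where $\nu_n$ is the volume of the Euclidean unit ball, and $\widetilde d=\infty$ if $\partial M=\emptyset$. The graph Laplacian and its energy $E(u)=\langle-\Delta_\Gamma u,u\rangle$ are
\begin{align}
\Delta_\Gamma u(x_i)&=\frac{2}{m_\rho}\Big(\sum_{j:\,d(x_i,x_j)<\rho}+\sum_{j:\,\widetilde d(x_i,x_j)<\rho}\Big)\mu_j\big(u(x_j)-u(x_i)\big),\label{laplacian}\\
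E(u)&=\frac{1}{m_\rho}\Big(\sum_{i,j:\,d(x_i,x_j)<\rho}+\sum_{i,j:\,\widetilde d(x_i,x_j)<\rho}\Big)\mu_i\mu_j|u(x_j)-u(x_i)|^2.\label{energy}
\end{align}
Let $\lambda_0(\Gamma)\leqslant\dots\leqslant\lambda_{N-1}(\Gamma)$ be the eigenvalues of $-\Delta_\Gamma$, with orthonormal eigenvectors $u_k$. Let $\lambda_0\leqslant\lambda_1\leqslant\cdots$ be the Neumann eigenvalues of $M$, with orthonormal eigenfunctions $f_k$. Denote by $\Pi_k^\Gamma$ and $\Pi_k$ the orthogonal projections of $L^2(M)$ onto the spans of $u_0,\dots,u_k$ and of $f_0,\dots,f_k$, and by $\|\cdot\|_{HS}$ the Hilbert-Schmidt norm.

\begin{theorem}\label{main}
There exist $\rho_0=\rho_0(K_1,i_0)>0$ and $C=C(n,K_1)$ with the following property. If $M\in\mathcal{M}_n(K_1,i_0)$, $\rho<\rho_0$ and $\eps\leqslant\rho/20$, then for all $0\leqslant k\leqslant N-1$,
\begin{gather}
|\lambda_k(\Gamma)-\lambda_k|\leqslant C\big(\tau+\rho\sqrt{\lambda_k}\big)\lambda_k,\label{values}\\
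(\lambda_{k+1}-\lambda_k)\,\|\Pi_k^\Gamma-\Pi_k\|_{HS}^2\leqslant C(k+1)\big(\tau+\rho\sqrt{\lambda_{k+1}}\big)\lambda_{k+1},\label{vectors}
\end{gather}
where $\tau=\rho+\eps/\rho$. In particular, for fixed $M$ and $k$, the $L^2(M)$ distance from $u_k$ to the eigenspace of $\lambda_k$ tends to zero as $\rho+\eps/\rho\to0$.
\end{theorem}

\begin{remark}
Theorem 1 of \cite{Lu} assumes $\eps\ll\rho$, and asserts the convergence of eigenfunctions together with the bound
$$
|\lambda_k(\Gamma)-\lambda_k|\leqslant C\big(\rho+\eps/\rho+\rho\lambda_k^{\frac n2+1}\big)\lambda_k+C\rho .
$$
This follows from (\ref{values}), because $\sqrt\lambda\leqslant1+\lambda^{\frac n2+1}$. The constants in \cite{Lu} also depend on bounds for the diameter and for the covariant derivative of the curvature, and $\rho_0$ depends on $\lambda_k$. None of this is needed here.
\end{remark}

The proof takes place on the double of $M$, whose metric is in general not smooth. We therefore consider closed smooth manifolds, not necessarily connected, with continuous Riemannian metrics. Their eigenvalues and eigenfunctions are those of the form $\|\nabla f\|^2$ on $H^1$.

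\begin{definition}\label{flat}
Such a manifold $(Y,g)$ is $(\eta,\rho)$-flat if every point is the origin of a smooth chart, with range $\{v\in\R^n:|v|<4\rho\}$, in which
$$
e^{-\eta}|\xi|\leqslant|\xi|_g\leqslant e^{\eta}|\xi|\quad\text{for all tangent vectors }\xi .
$$
\end{definition}

\begin{theorem}\label{closed}
Let $Y$ be $(\eta,\rho)$-flat, let $\Gamma$ be a graph on $Y$ as above, and suppose that $\eta+\eps/\rho\leqslant1/10$. Then (\ref{values}) and (\ref{vectors}) hold for $Y$, with $\tau=\eta+\eps/\rho$ and $C=C(n)$.
\end{theorem}

For a smooth metric with sectional curvatures bounded by $K$ and for small $\rho$, one can take $\eta=CK\rho^2$. This gives the eigenvalue estimate of \cite[Theorem 1]{BIK}.

\subsection*{Ideas of the proof}

The operator (\ref{laplacian}) is the ordinary graph Laplacian of the double, acting on even functions. This picture is Lu's, and it motivates his definition. From \cite{BIK} we take the plan of moving test functions in both directions and applying the min-max principle, as well as the quadratic smoothing kernel. The double has no curvature bound, so the estimates of \cite{BIK} do not apply to it directly. However, it is easily seen to be $(C\rho,\rho)$-flat. We therefore use only inequalities on a single Euclidean ball, which survive a bi-Lipschitz change of metric.

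(1) For the upper bound we estimate $f(y)-\bar f(x)$ instead of $f(y)-f(x)$, where $\bar f(x)$ is the mean of $f$ over the neighbors of $x$. A weighted Poincar\'e inequality on the ball does this with exactly the required constant. By the symmetry of the graph, the same quantity bounds the energy of $\frac12(f+\bar f)$ averaged over the cells. This step replaces the geodesic flow, and it is the part of the argument which we have not seen elsewhere.

(2) For the lower bound we convolve in each chart and patch the results by a partition of unity, as in the usual regularization on manifolds. The kernel is radial, so the convolutions in two charts agree up to a relative error $O(\eta)$. Hence the patching costs only $O(\eta)$.

Section 2 describes the double. Both theorems are proved in Section 3.

\section{Manifolds with boundary}

Let $M\in\mathcal{M}_n(K_1,i_0)$, and write $g=dt^2+g_t$ in boundary normal coordinates. Let $Y=M\cup\iota M$ consist of two copies of $M$ glued along $\partial M$, where $\iota$ is the isometry exchanging the copies. The two collars form a neighborhood $\partial M\times(-i_0,i_0)$ of $\partial M$, which defines the smooth structure of $Y$. There the metric is $dt^2+g_{|t|}$, so it is continuous.

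We use Rauch's comparison theorem \cite[Chapter 1]{CE} in the following form. If the sectional curvatures lie in $[-K,K]$ and $Ks^2\leqslant1$, then in normal coordinates of radius $s$ the Riemannian and Euclidean norms of a vector differ by a factor $1+O(Ks^2)$.

\begin{lemma}\label{doubleflat}
There exist $A=A(K_1)$ and $\rho_0=\rho_0(K_1,i_0)>0$ such that $A\rho_0\leqslant1/20$ and $Y$ is $(A\rho,\rho)$-flat for all $\rho<\rho_0$.
\end{lemma}

\begin{proof}
We take $\rho_0\leqslant i_0/8$ small in terms of $K_1$. All implied constants depend only on $K_1$. If $p\in Y$ is at distance greater than $4\rho$ from $\partial M$, then normal coordinates at $p$ distort norms by a factor $1+O(\rho^2)$. Otherwise $p=(z,t_0)$ with $|t_0|\leqslant4\rho$, and we use the chart
$$
(v',v_n)\longmapsto\big(\exp^{\partial M}_z v',\,t_0+v_n\big),\qquad |(v',v_n)|<4\rho .
$$
By the Gauss equation the sectional curvatures of $\partial M$ are bounded by $K_1+2K_1^2$. So this chart has distortion $1+O(\rho^2)$ for the product metric $dt^2+g_0$.

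It remains to compare $g_t$ with $g_0$ for $0\leqslant t<8\rho$. For $\xi\in T\partial M$ we have $|\xi|_{g_t}=|Z(t)|$, where $Z$ is a Jacobi field along a normal geodesic and
$$
Z(0)=\xi,\qquad |Z'(0)|\leqslant K_1|\xi|_{g_0},\qquad |Z''|\leqslant K_1|Z| .
$$
Gronwall's inequality gives $|Z|+|Z'|=O(|\xi|_{g_0})$, and hence $|\xi|_{g_t}=(1+O(t))|\xi|_{g_0}$.
\end{proof}

We give $Y$ the graph with vertices $x_i$, $\iota x_i$ and cells $V_i$, $\iota V_i\setminus\partial M$. As $Y$ is closed, its energy has only the first sum in (\ref{energy}). Write $\widehat f$ for the even extension of a function $f$ on $M$, and put $SF=\frac12(F+F\circ\iota)|_M$ for a function $F$ on $Y$. Both operations preserve $H^1$ and, up to the null set $\partial M$, step functions. Clearly $S\widehat f=f$.

\begin{lemma}\label{even}
Let $q$ be one of the three forms $\|\cdot\|^2$, $\|\nabla\cdot\|^2$ and $E$. Then $q_Y(\widehat f)=2q_M(f)$ and $2q_M(SF)\leqslant q_Y(F)$.
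\end{lemma}

\begin{proof}
The identity needs proof only for $E$. Let $x,y\in M$. Folding $Y$ onto $M$ preserves the lengths of curves, so $d_Y(x,y)=d(x,y)$. Every curve from $x$ to $\iota y$ meets $\partial M$, so $d_Y(x,\iota y)=\widetilde d(x,y)$. Thus a term of the first sum in (\ref{energy}) corresponds to the two pairs $(x_i,x_j)$ and $(\iota x_i,\iota x_j)$, and a term of the second sum to $(x_i,\iota x_j)$ and $(\iota x_i,x_j)$. This proves the identity. Since $q_Y$ is convex and invariant under $\iota$, we get $2q_M(SF)=q_Y\big(\frac12(F+F\circ\iota)\big)\leqslant q_Y(F)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{closed}}

Now let $Y$ be any $(\eta,\rho)$-flat manifold with a graph $\Gamma$, and let $\tau=\eta+\eps/\rho\leqslant1/10$. In this section $C$ denotes constants depending only on $n$, and $\|\cdot\|$ is the $L^2$ norm. We write $\B_s(x)$ for Euclidean balls, $dv$ for the Lebesgue measure, and $dx$, $dy$ for the Riemannian volume.

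We begin with two Euclidean inequalities. Let $\psi_s(t)=\frac12\max\{s^2-t^2,0\}$. Polar coordinates show that for every unit vector $\xi$,
\begin{equation}\label{moments}
\int_{\R^n}\psi_s(|v|)\,dv=\int_{\B_s(0)}\langle v,\xi\rangle^2\,dv=m_s .
\end{equation}

\begin{lemma}\label{euclid}
(1) For $f\in H^1(\B_s(0))$,
$$
\min_{c\in\R}\int_{\B_s(0)}|f-c|^2\,dv\leqslant\int_{\B_s(0)}\psi_s(|v|)\,|\nabla f|^2\,dv .
$$
(2) For bounded measurable $u$, the function $h(x)=m_s^{-1}\int\psi_s(|v|)u(x+v)\,dv$ is $C^1$, and
$$
|\nabla h(x)|^2\leqslant\frac1{m_s}\int_{\B_s(0)}|u(x+v)-u(x)|^2\,dv .
$$
\end{lemma}

Both are known. The first is the spectral gap of an operator which is Legendre's when $n=1$, and whose spectrum in all dimensions is computed in \cite{Se}. The second is the flat case of the smoothing estimate in \cite[Section 5]{BIK}. We include the proofs.

\begin{proof}
(1) By density we may assume that $f$ is a polynomial, and we may subtract its mean. On $\B_s(0)$ consider
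$$
Lf=-\operatorname{div}\big(\psi_s(|v|)\nabla f\big)=\langle v,\nabla f\rangle-\tfrac12(s^2-|v|^2)\Delta f .
$$
The weight vanishes on the sphere, so $\int(Lf)\phi=\int\psi_s\langle\nabla f,\nabla\phi\rangle$ for all polynomials $\phi$. Hence $L$ is a symmetric operator on the finite-dimensional space of polynomials with mean zero and degree at most $\deg f$. It suffices to show that each of its eigenvalues $\lambda$ is at least $1$. Write the leading homogeneous part of an eigenvector as $|v|^{2j}p$, where $p$ has degree $l$ and is not divisible by $|v|^2$. Then $2j+l\geqslant1$. The leading part of the eigenvalue equation, divided by $|v|^{2j}$, is
$$
\lambda p=\big(2j+l+j(2j+2l+n-2)\big)p+\tfrac12|v|^2\Delta p .
$$
As $|v|^2$ does not divide $p$, we get $\lambda=2j+l+j(2j+2l+n-2)\geqslant1$.

(2) The kernel is Lipschitz with compact support, so $h$ is $C^1$. Differentiating the kernel and using $\int_{\B_s(0)}v\,dv=0$, we obtain
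$$
\langle\nabla h(x),\xi\rangle=\frac1{m_s}\int_{\B_s(0)}\big(u(x+v)-u(x)\big)\langle v,\xi\rangle\,dv .
$$
Now apply the Cauchy-Schwarz inequality and (\ref{moments}).
\end{proof}

Next we record what a chart from Definition \ref{flat} provides. We identify points with their coordinates. Riemannian and Euclidean volumes agree up to a factor $e^{n\eta}$, and norms of gradients up to a factor $e^\eta$. Let $|x|<2\rho$. For $s\leqslant2\rho$, a curve from $x$ which leaves $\B_s(x)$ has length at least $e^{-\eta}s$. Together with the lengths of straight segments, this gives
\begin{equation}\label{distance}
B_{3\rho/2}(x)\subset\B_{2\rho}(x),\qquad e^{-\eta}|x-y|\leqslant d(x,y)\leqslant e^\eta|x-y|\quad\text{for }y\in\B_{2\rho}(x).
\end{equation}
In particular, $C^{-1}s^n\leqslant\vol B_s(x)\leqslant Cs^n$ for all $x\in Y$ and $s\leqslant3\rho/2$.

For $x\in V_i$ and $y\in V_j$, write $x\sim y$ if $d(x_i,x_j)<\rho$. This relation is symmetric. The set $U(x)=\{y:y\sim x\}$ is a union of cells, and $B_{\rho-2\eps}(x)\subset U(x)\subset B_{\rho+2\eps}(x)$. So in any chart in which $|x|<2\rho$,
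\begin{equation}\label{sandwich}
\B_r(x)\subset U(x)\subset\B_R(x),\qquad\text{where } r=e^{-\eta}(\rho-2\eps),\quad R=e^\eta(\rho+2\eps).
\end{equation}
Note that $m_r\leqslant m_\rho\leqslant m_R\leqslant(1+C\tau)m_r$. Since $\vol U(x)\leqslant C\rho^n$, every $u\in L^2(X)$ satisfies
\begin{equation}\label{crude}
E(u)=\frac1{m_\rho}\iint_{x\sim y}|u(y)-u(x)|^2\,dy\,dx\leqslant C\rho^{-2}\|u\|^2 .
\end{equation}

\subsection*{Upper bound for $\lambda_k(\Gamma)$}

For $f\in L^2(Y)$, let $Pf(x)$ be the mean of $f$ over the cell containing $x$, and let $\bar f(x)$ be its mean over $U(x)$. Both are step functions, and $P$ is the orthogonal projection onto $L^2(X)$. Our discretization operator is
$$
Jf=\tfrac12\big(Pf+\bar f\,\big).
$$

\begin{lemma}\label{upper}
For $f\in H^1(Y)$,
$$
E(Jf)\leqslant(1+C\tau)\|\nabla f\|^2,\qquad \|Jf-f\|\leqslant C\rho\|\nabla f\| .
$$
\end{lemma}

\begin{proof}
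Both estimates will follow from
\begin{equation}\label{variance}
Q:=\iint_{x\sim y}|f(y)-\bar f(x)|^2\,dy\,dx\leqslant(1+C\tau)\,m_\rho\|\nabla f\|^2 .
\end{equation}
To prove this, fix $x$ and use a chart centered at $x$. By (\ref{sandwich}), Lemma \ref{euclid}(1) and (\ref{distance}),
\begin{align*}
\int_{U(x)}|f(y)-\bar f(x)|^2\,dy&=\min_{c}\int_{U(x)}|f-c|^2\,dy\leqslant e^{n\eta}\min_c\int_{\B_R(0)}|f-c|^2\,dv\\
&\leqslant e^{(2n+2)\eta}\int_Y\psi_R\big(e^{-\eta}d(x,y)\big)|\nabla f(y)|^2\,dy .
\end{align*}
The weight in the last integral vanishes unless $d(x,y)<e^\eta R$, and $e^\eta R\leqslant e^{2\tau}\rho<3\rho/2$. Hence a chart centered at $y$ gives
$$
\int_Y\psi_R\big(e^{-\eta}d(x,y)\big)\,dx\leqslant e^{n\eta}\int_{\R^n}\psi_R\big(e^{-2\eta}|v|\big)\,dv=e^{3n\eta}m_R .
$$
Integrating the previous inequality in $x$ now yields (\ref{variance}).

For the energy, observe that
$$
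Jf(y)-Jf(x)=\tfrac12\big(Pf(y)-\bar f(x)\big)-\tfrac12\big(Pf(x)-\bar f(y)\big).
$$
By symmetry, the two brackets have the same $L^2$ norm on the set $\{x\sim y\}$. Therefore
$$
m_\rho E(Jf)\leqslant\iint_{x\sim y}|Pf(y)-\bar f(x)|^2\,dy\,dx\leqslant Q,
$$
where the last step is Jensen's inequality on each cell of $U(x)$. This proves the first estimate.

For the second, consider the triples $(x,y,z)$ with $y,z\in B_{\rho/3}(x)$. Any two of these points are related by $\sim$, because $2\rho/3<\rho-2\eps$. Square the identity
$$
f(x)-\bar f(x)=\big(f(x)-\bar f(z)\big)-\big(f(y)-\bar f(z)\big)+\big(f(y)-\bar f(x)\big)
$$
and integrate over all such triples. Each bracket involves two of the points, while the third ranges over a set of volume at most $C\rho^n$. We obtain $\rho^{2n}\|f-\bar f\|^2\leqslant C\rho^nQ$, and so $\|f-\bar f\|\leqslant C\rho\|\nabla f\|$ by (\ref{variance}). Finally $\|f-Pf\|\leqslant\|f-\bar f\|$, since $\bar f\in L^2(X)$.
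\end{proof}

\subsection*{Lower bound for $\lambda_k(\Gamma)$}

Fix a chart centered at each vertex $x_i$. For $u\in L^2(X)$, define in that chart
$$
h_i(x)=\frac1{m_r}\int_{\B_r(0)}\psi_r(|v|)\,u(x+v)\,dv,\qquad |x|<2\rho .
$$
By (\ref{distance}), $h_i$ is defined on $B_{3\rho/2}(x_i)$. Our smoothing operator is the weighted mean
$$
Iu=\frac1W\sum_iw_ih_i,\qquad\text{where } w_i(x)=\mu_i\max\{\rho-d(x,x_i),0\},\quad W=\sum_iw_i .
$$
The cells $V_i$ with $d(x,x_i)<\rho/2$ cover $B_{\rho/3}(x)$, and those with $d(x,x_i)<\rho$ lie in $B_{3\rho/2}(x)$. Moreover $|\nabla w_i|\leqslant\mu_i1_{B_\rho(x_i)}$ almost everywhere. Hence
\begin{equation}\label{weights}
W\geqslant C^{-1}\rho^{n+1},\qquad \sum_i|\nabla w_i|\leqslant C\rho^n\quad\text{a.e.}
\end{equation}
In particular $Iu$ is a Lipschitz function, and it depends linearly on $u$.

\begin{lemma}\label{lower}
For $u\in L^2(X)$,
$$
\|\nabla Iu\|^2\leqslant(1+C\tau)E(u),\qquad \|Iu-u\|\leqslant C\rho\sqrt{E(u)} .
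$$
\end{lemma}

\begin{proof}
Put
$$
G(x)=\Big(\frac1{m_\rho}\int_{U(x)}|u(y)-u(x)|^2\,dy\Big)^{1/2},
$$
so that $\|G\|^2=E(u)$. We prove both estimates pointwise. Fix $x$, and consider only the indices $i$ with $d(x,x_i)<\rho$. By Lemma \ref{euclid}(2) and (\ref{sandwich}),
\begin{equation}\label{gradh}
|\nabla h_i(x)|\leqslant(1+C\tau)G(x).
\end{equation}
By (\ref{moments}) and (\ref{sandwich}),
$$
h_i(x)-u(x)=\int_{U(x)}\kappa_i(y)\big(u(y)-u(x)\big)\,dy,\qquad \kappa_i(y)=\frac{\psi_r(|x-y|)}{m_r\sqrt{\det g(y)}},
$$
where $\kappa_i$ is computed in the $i$-th chart. On $U(x)$ we have $0\leqslant\kappa_i\leqslant C\rho^{-n}$, and (\ref{distance}) gives
$$
\big|\kappa_i(y)-m_r^{-1}\psi_r(d(x,y))\big|\leqslant C\eta\rho^{-n}.
$$
The subtracted term does not depend on $i$. Also $\int_{U(x)}|u(y)-u(x)|\,dy\leqslant C\rho^{n+1}G(x)$ by the Cauchy-Schwarz inequality. It follows that
$$
|h_i(x)-u(x)|\leqslant C\rho\,G(x),\qquad |h_i(x)-h_j(x)|\leqslant C\eta\rho\,G(x).
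$$
Since $Iu(x)$ is a convex combination of the values $h_j(x)$, the first of these bounds gives $|Iu-u|\leqslant C\rho G$. The second gives $|h_i(x)-Iu(x)|\leqslant C\eta\rho\,G(x)$. Combining this with (\ref{weights}) and (\ref{gradh}), we find that almost everywhere
$$
|\nabla Iu|=\frac1W\Big|\sum_iw_i\nabla h_i+\sum_i(h_i-Iu)\nabla w_i\Big|\leqslant(1+C\tau)G+C\eta G .
$$
As $\eta\leqslant\tau$, the lemma follows by taking $L^2$ norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
We use only the inequalities in Lemmas \ref{upper} and \ref{lower} and in (\ref{crude}). Let $C_0=C_0(n)$ be a constant valid in all of them.

\emph{Eigenvalues.} If $C_0\rho\sqrt{\lambda_k}>1/2$, then $0\leqslant\lambda_k(\Gamma)\leqslant C_0\rho^{-2}\leqslant4C_0^3\lambda_k$, and (\ref{values}) holds. Otherwise let $a\leqslant b$ be the two numbers $\lambda_k$ and $\lambda_k(\Gamma)$ in increasing order. If $a=\lambda_k$, apply $J$ to the span of $f_0,\dots,f_k$. If not, apply $I$ to the span of $u_0,\dots,u_k$. In either case a unit vector is sent to a function of norm at least $1-C_0\rho\sqrt a\geqslant1/2$ and energy at most $(1+C_0\tau)a$. So the image has dimension $k+1$, and the min-max principle gives
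$$
b\leqslant\frac{(1+C_0\tau)\,a}{(1-C_0\rho\sqrt a)^2}\leqslant a+C(\tau+\rho\sqrt a)\,a .
$$
Since $a\leqslant\lambda_k$, this proves (\ref{values}).

\emph{Eigenfunctions.} We use the standard trace argument behind Ky Fan's principle \cite{Fan}. Put $\Lambda=\lambda_{k+1}$ and $\sigma=\tau+\rho\sqrt\Lambda$. Both projections have rank $k+1$, so
\begin{equation}\label{HS}
\|\Pi_k^\Gamma-\Pi_k\|_{HS}^2=2\sum_{l=0}^k\big(1-\|\Pi_k^\Gamma f_l\|^2\big).
\end{equation}
This is at most $2(k+1)$, so we may assume that $\sigma\leqslant1$. For $j\leqslant k$, Lemma \ref{lower} and (\ref{values}) then give
$$
\|Iu_j-u_j\|\leqslant C\sigma,\qquad \|\nabla Iu_j\|^2\leqslant\lambda_j+C\sigma\Lambda .
$$
The quadratic form $T(f)=\sum_{l=0}^k(\Lambda-\lambda_l)\langle f,f_l\rangle^2$ has norm at most $\Lambda$ on $L^2$. Expansion in eigenfunctions shows that $T(f)\geqslant\Lambda\|f\|^2-\|\nabla f\|^2$ for $f\in H^1$. Hence
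$$
T(u_j)\geqslant T(Iu_j)-C\sigma\Lambda\geqslant\Lambda-\lambda_j-C\sigma\Lambda .
$$
Summing over $j\leqslant k$ and rearranging, we obtain
$$
\sum_{l=0}^k(\Lambda-\lambda_l)\big(1-\|\Pi_k^\Gamma f_l\|^2\big)\leqslant C(k+1)\sigma\Lambda .
$$
Here $\Lambda-\lambda_l\geqslant\lambda_{k+1}-\lambda_k$ and $\|\Pi_k^\Gamma f_l\|\leqslant1$, so (\ref{vectors}) follows from (\ref{HS}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be the double of $M$, with the graph described in Section 2. By Lemma \ref{doubleflat} it is $(\eta,\rho)$-flat with $\eta=A\rho$, and $\eta+\eps/\rho\leqslant1/10$. By Lemma \ref{even} and the identity $S\widehat f=f$, the operators
$$
f\longmapsto SJ\widehat f,\qquad u\longmapsto SI\widehat u
$$
satisfy on $M$ the inequalities of Lemmas \ref{upper} and \ref{lower}, with the same constants. Likewise $E(u)\leqslant C\rho^{-2}\|u\|^2$ on $M$. The preceding proof used nothing else, so it gives (\ref{values}) and (\ref{vectors}) for $M$ with $\tau=A\rho+\eps/\rho$. The factor $A=A(K_1)$ is absorbed into the constant.

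For the last assertion, let $k_1\leqslant k\leqslant k_2$ be the first and last indices at which the eigenvalue $\lambda_k$ occurs. As $\rho+\eps/\rho\to0$ we have $N\to\infty$, so eventually $k_2\leqslant N-1$. By (\ref{vectors}), $\Pi^\Gamma_{k_2}-\Pi^\Gamma_{k_1-1}$ converges in norm to $\Pi_{k_2}-\Pi_{k_1-1}$, where projections with index $-1$ are zero. The first operator fixes $u_k$, and the second is the projection onto the eigenspace of $\lambda_k$. Hence the distance from $u_k$ to this eigenspace tends to zero.
\end{proof}

\end{document}
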